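# Tight Bounds for Manipulation Attacks in Local Differential Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

Cheu, Smith, and Ullman showed that, for $\varepsilon<1$, corrupting $m$ out of $n$ users forces $\ell_1$ error $\Omega\big(\frac{m}{\varepsilon n}\sqrt{d/\log n}\big)$ on every non-interactive $\varepsilon$-locally private frequency estimator over $[d]$. We determine the optimal error up to a constant factor, for all $n,m,d,\varepsilon$, for both non-interactive and fully interactive protocols. When $\varepsilon\le1$ and the corrupted users are fixed in advance, it is
$$\min\Big\{1,\ \frac{d}{\varepsilon\sqrt n}+\frac{m}{\varepsilon n}\sqrt{1+\frac{d}{\log(2+m^2/nd)}}\Big\}.$$
So a logarithm is really present. It disappears when the corruptions can depend on the public randomness. Interaction gives no protection for $\varepsilon\le 1$. For large $\varepsilon$, a second round can help, and further rounds cannot. For uniformity testing we prove analogous lower bounds for all $\varepsilon$ and match them for $\varepsilon\le1$.

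## 1 Introduction

In a locally private protocol, users randomize their own data and the aggregator must recover a weak signal from the results. Cheu, Smith, and Ullman [CSU21] showed that this makes such protocols easy to manipulate. Their main theorem concerns non-interactive protocols over $[d]$ with $\varepsilon<1$. It gives an attack with $m$ corrupted users that confuses the uniform distribution with a distribution at $\ell_1$ distance
$$\Omega\Big(\frac1\varepsilon\sqrt{\frac d{\log n}}\Big(\frac1{\sqrt n}+\frac mn\Big)\Big).$$
Later work removed the logarithm by strengthening the attacker [ASZ21] or by restricting the protocol [CS23].

It is natural to guess that $\Omega(m\sqrt d/\varepsilon n)$ holds for every protocol, interactive or not. We show that the guess is false for attackers who choose their users in advance, and we find the correct bound.

**Why Does a Logarithm Appear?** Suppose each user privately reports whether their datum lies in a public random set. A perturbation of size $\alpha$ of the uniform distribution shifts a typical message by about $\varepsilon\alpha/\sqrt d$. For an $e^{-\Theta(t^2)}$ fraction of the users, the shift is $t$ times larger. An attacker who has not seen the sets controls only an $m/n$ fraction of these users. The aggregator can rely on them alone if they are numerous enough: about $(n/m)^2$ for testing, and $d(n/m)^2$ for estimation. Solving for $t$ gives the logarithms in our bounds.

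### 1.1 A Representative Example: Frequency Estimation

Let $\varepsilon\le1$. Without manipulation, the optimal $\ell_1$ error is about $d/\varepsilon\sqrt n$ [DJW18]. Write the error due to manipulation as $\Gamma\cdot m/\varepsilon n$. The bounds of [CSU21] place $\Gamma$ between $\sqrt{d/\log n}$ and $\sqrt{d\log n}$ for non-interactive protocols. We show the following.

- If the corruptions may depend on the public string, then $\Gamma\asymp\sqrt d$.
- If they may not, then $\Gamma\asymp\sqrt{1+d/\log(2+m^2/nd)}$. This remains true when the protocol may question each user many times, adaptively.

### 1.2 Summary of Results

Throughout, $d\ge2$, $1\le m\le n$, $\varepsilon>0$, and
$$c_\varepsilon=\frac{e^\varepsilon+1}{e^\varepsilon-1},\qquad D=1+\frac d{e^{\varepsilon}},\qquad L_b=\ln\Big(2+\frac{m^2}{nb}\Big).$$
For $\varepsilon\le1$ we have $c_\varepsilon\asymp1/\varepsilon$ and $D\asymp d$. Section 2.2 defines the attackers.

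| | Protocols | Attacker | $\Gamma(L)^2$ |
|---|---|---|---|
| (a) | fully interactive | oblivious | $1+D/L$ |
| (b) | non-interactive | oblivious | $1+D/L+d/(e^\varepsilon+L_1)$ |
| (c) | non-interactive | public-string-adaptive | $D$ |
| (d) | either kind | intercepting | $D$ |

*Table 1: The factor by which manipulation is amplified.*

**Theorem 1.1 (Estimation).** *In each row of Table 1, the optimal $\ell_1$ error for estimating a distribution over $[d]$ is*
$$\Theta\Big(\min\Big\{1,\ c_\varepsilon\Big(\sqrt{\tfrac{dD}n}+\tfrac mn\,\Gamma(L_d)\Big)\Big\}\Big).$$
*In row (a), it is attained in two rounds, with each user speaking at most once.*

**Theorem 1.2 (Testing).** *In each row of Table 1, the optimal separation for uniformity testing is*
$$\Omega\Big(\min\Big\{1,\ c_\varepsilon\Big(\sqrt{\tfrac{D}n}+\tfrac mn\,\Gamma(L_1)\Big)\Big\}\Big).$$
*For $\varepsilon\le1$, non-interactive protocols attain this bound.*

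Rows (a) and (b) agree for $\varepsilon\le1$, but not in general. For example, take $n=d^4$, $m=d^3$ and $e^\varepsilon=\ln d$. The optimal estimation error is then $\Theta(1/\sqrt{d\ln d})$ with one round and $\Theta(1/(\sqrt d\ln d))$ with two or more.

**Techniques.** Our corrupted users cancel the signal in the honest messages for as long as they can afford to. A few users nevertheless leak information, and an interactive estimator could use the leak to aim its later questions. The attacker therefore keeps updating the behavior that it imitates. A sequence of cheap hints keeps the protocol's posterior concentrated enough for this to work. Our estimators first compute a short list of candidates and then select one.

**Limitations.** We do not determine the testing rate for all $\varepsilon>1$. We treat only pure differential privacy. We make no claim of computational efficiency.

### 1.3 Related Work

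The closest results concern non-interactive protocols with $\varepsilon=O(1)$. Acharya, Sun, and Zhang [ASZ21] prove the lower bound $\Omega(m\sqrt d/\varepsilon n)$ for an attacker who reads all messages before corrupting. Chhor and Sentenac [CS23] prove it when all users run the same randomizer. They also give an efficient estimator that is within a factor $\sqrt{\log(n/m)}$ of it. Zhao et al. extend the protocols of [CSU21] to large $\varepsilon$ [Z+25] and to sparse vectors [Z+26]. Cao, Jia, and Gong [CJG21] attack specific protocols. For rates without manipulation, see [DJW18, YB18, ACFT19], and for full interaction, see [DR19, JMNR19].

We borrow several ideas. Contaminating two distributions until they coincide is standard in robust statistics [CGR18]. Simulating a message by a random walk comes from information complexity [BGPW13]. Imitating the null until a query is atypical is the usual statistical query adversary [Kea98]. Our hints are in the spirit of private multiplicative weights [HR10] and of low-entropy decompositions of measures [Eld20]. Listing candidates and then selecting one follows [CSV17, DL01].

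### 1.4 Organization

Section 2 gives the model. Sections 3 and 4 prove the lower bounds in Theorems 1.1 and 1.2, and Section 5 proves the upper bounds. The appendices prove four technical lemmas.

## 2 Threat Model and Preliminaries

### 2.1 Local Differential Privacy

The users hold independent samples $x_1,\dots,x_n$ from a distribution $\mathbf P$ over $[d]$. A *fully interactive protocol* is a finite tree. At each internal node, either a public coin is tossed, or a specified user $i$ sends a randomized message depending on $x_i$ and the node. The output is a function of the leaf. Private memory is covered by conditioning on the user's earlier messages.

The protocol is *$\varepsilon$-locally private* if changing one $x_i$ changes the probability of each leaf by a factor of at most $e^\varepsilon$. All protocols below have this property. A protocol is *non-interactive* if it draws a public string $S$ and then each user $i$ sends one message depending only on $(x_i,S)$.

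### 2.2 Threat Model

An attacker knows the protocol and $\mathbf P$, but not the honest users' data or private coins. It corrupts a set $C$ of at most $m$ users and chooses their messages.

- An *oblivious* attacker picks $C$ beforehand, independently of the data and of all the protocol's coins.
- A *public-string-adaptive* attacker picks $C$ after seeing $S$.
- An *intercepting* attacker sees each message before delivery. It may corrupt the sender at that moment and replace the message.

The first two are the attackers of [CSU21]. As in that paper, their messages in a non-interactive protocol depend only on $S$. In an interactive protocol, they may depend on the transcript so far.

An estimator has *error* $\alpha$ if $\|\hat{\mathbf P}-\mathbf P\|_1\le\alpha$ with probability at least $9/10$, for every $\mathbf P$ and every attacker. A tester has *separation* $\alpha$ if, under every attacker, it accepts the uniform distribution $\mathbf U$ and rejects each $\mathbf P$ with $\|\mathbf P-\mathbf U\|_1>\alpha$, both with probability at least $9/10$.

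Call two executions *indistinguishable* if their transcripts are within total variation distance $1/10$. If executions on $\mathbf U$ and $\mathbf P$ are indistinguishable, then both the error and the separation are $\Omega(\|\mathbf P-\mathbf U\|_1)$.

### 2.3 Notational Conventions

The symbols $\lesssim,\gtrsim,\asymp,O,\Omega,\Theta$ hide absolute constants. We write $|\cdot|$ for the Euclidean norm, $h$ for binary entropy, and $\mathrm{kl}$ for binary relative entropy. Logarithms are natural unless a base is shown. For a measure $\nu$, the *tilt* $\nu_\theta$ is the probability measure proportional to $e^{\langle\theta,z\rangle}\nu(dz)$.

## 3 Attacks Against Interactive Protocols

### 3.1 A Family of Data Distributions

Let $k=\lfloor d/2\rfloor$, $0<\alpha\le1/4$, and $\gamma=m/(100n)$. For $z\in[-1,1]^k$, define
$$\mathbf P_z(2j-1)=\frac{1+\alpha z_j}d,\qquad \mathbf P_z(2j)=\frac{1-\alpha z_j}d .$$
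If $d$ is odd, its last element keeps mass $1/d$. For $z\in\{\pm1\}^k$ we have $\|\mathbf P_z-\mathbf U\|_1\ge2\alpha/3$.

Let $\mathbf Q$ be the law of the honest execution on $\mathbf U$, and discard nodes of probability zero. At a node $v$, let $p_i(x)$ be the posterior probability under $\mathbf Q$ that $x_i=x$. It is proportional to the product of the probabilities of user $i$'s messages on input $x$. Summing the privacy condition over the leaves below $v$ gives $p_i(x)\le e^\varepsilon p_i(x')$. Put
$$\phi_i=\alpha\big(p_i(2j-1)-p_i(2j)\big)_{j\le k},\qquad H_i=1+\langle z,\phi_i\rangle .$$
Likelihoods factor over users, so the honest execution on $\mathbf P_z$ reaches $v$ with probability $\mathbf Q(v)\prod_iH_i$.

Under $\mathbf Q$, the vector $\phi_i$ is a martingale that starts at $0$ and moves only when user $i$ speaks. Privacy gives
$$|\phi_{i,j}|\le\frac{\alpha}{c_\varepsilon}\big(p_i(2j-1)+p_i(2j)\big).\tag{1}$$
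The sum in parentheses is at most $\min\{1,2e^\varepsilon/d\}\le3/D$. Hence
$$\|\phi_i\|_1\le\frac\alpha{c_\varepsilon},\qquad|\phi_i|\le\sigma:=\frac{2\alpha}{c_\varepsilon\sqrt D},\qquad \tfrac34\le H_i\le\tfrac54.\tag{2}$$

We will choose $\alpha$ using the following calculation.

**Lemma 3.1.** *For all $c_0,\delta>0$ there is $c>0$ such that the following holds for every $b\ge 1$. If $\sigma\le c\big(\sqrt{b/n}+m/(n\sqrt{L_b})\big)$, then $n\sigma^2e^{-c_0\gamma^2/\sigma^2}\le\delta b$.*

*Proof.* If $\sigma\le2c\sqrt{b/n}$, the left side is at most $4c^2b$. Otherwise $\sigma\le2cm/(n\sqrt{L_b})$. For small $c$, the exponential is then at most $e^{-L_b}\le nb/m^2$, so the left side is at most $4c^2b/L_b$. ∎

### 3.2 Reduction to Small Steps

**Lemma 3.2.** *For any $\eta>0$, we may assume that every message is a bit $y\in\{\pm1\}$, called a step, with the following properties. It is uniform under $\mathbf Q$. It changes the speaker's $\phi_i$ to $\phi_i+yu$, where $u$ is determined by the node and $\|u\|_1\le\eta$. The bounds (2) still hold.*

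*The tree may become infinite. However, the expected number of steps is finite under any law in which each step takes each value with conditional probability at least $1/24$.*

*Proof.* First split each message into binary decisions. Consider one decision, with resulting posteriors $p^1,p^0$ and with $\mathbf Q$-probability $s$ of outcome $1$. Put $p^t=tp^1+(1-t)p^0$, so that the current posterior is $p^s$.

Starting from $t=s$, a user with input $x$ moves to $t'=t\pm\min\{\eta,t,1-t\}$ with probability $p^{t'}(x)/(2p^t(x))$. The user stops on reaching $0$ or $1$. A path with $j$ steps that ends at $t$ has probability $2^{-j}p^t(x)/p^s(x)$.

A fair walk ends at $1$ with probability $s$. So this walk ends at $1$ with probability $sp^1(x)/p^s(x)$, as in the original protocol. Given its endpoint, the path is independent of $x$. An attacker on the original protocol can therefore sample the honest users' paths itself.

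All new posteriors are convex combinations of old ones, which preserves (2). Finally, $\lceil1/\eta\rceil$ consecutive steps toward the nearer endpoint finish a walk. ∎

### 3.3 The Attack

Take $\eta\le\gamma/8$. A *cover* for user $i$ is a process $G_i\in[1/4,3]$, determined by $z$ and the node, with the following properties. It starts at $1$ and moves only at steps of user $i$. Each move has the form $yg$, where $g$ is fixed before the step and $|g|\le\gamma/8$.

User $i$ is *exposed* from the first time that $H_i-G_i\ge\gamma/4$. Let $N_i=G_i$ up to and including that time. Afterward, let $N_i$ have the same increments as $H_i$. Then $N_i\ge H_i-\gamma/2$ always, and $N_i\in[0.7,1.25]$ for an exposed user. In particular, $N_i\in[1/4,3]$.

**Lemma 3.3.** *For any covers and any $z$, some oblivious attacker brings the execution on $\mathbf P_z$ within total variation distance $1/100$ of the law*
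$$\mathbf Q_z(v)=\mathbf Q(v)\prod_iN_i .$$

*Proof.* Corrupt each user independently with probability $\gamma$. The process $M_i=N_i-(1-\gamma)H_i$ starts at $\gamma$ and is at least $\gamma/4$. At each step of user $i$, it is the average of its two possible next values $M_i^{\pm}$. Let a corrupted user send $y$ with probability $M_i^y/(2M_i)$.

Given $C$, node $v$ has probability $\mathbf Q(v)\prod_{i\notin C}H_i\prod_{i\in C}(M_i/\gamma)$. Averaging over $C$ gives $\mathbf Q_z(v)$. If $|C|>m$, the attacker does nothing instead. By Markov's inequality, this has probability at most $1/100$. ∎

Under $\mathbf Q_z$, a step of user $i$ equals $y$ with probability $N_i^y/(2N_i)\ge1/24$. So if a quantity $F$ changes only at that user's steps, then at each such step
$$\mathbb E\Big[\Delta\frac F{N_i}\ \Big|\ z,\text{ past}\Big]=\frac{\frac12(F^++F^-)-F}{N_i}.\tag{3}$$
All processes below are bounded, so optional stopping applies.

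### 3.4 Application to Testing

Here we use the *trivial covers* $G_i\equiv1$. A corrupted user then needs no other user's messages, so the attack is also legal against non-interactive protocols. If $\alpha<c_\varepsilon\gamma/4$, then by (2) nobody is ever exposed and $\mathbf Q_z=\mathbf Q$.

**Lemma 3.4.** *Let $z$ have independent mean-zero coordinates in $[-1,1]$, and draw the transcript independently from $\mathbf Q$. With trivial covers, the final value of $N_i$ satisfies*
$$\mathbb E(N_i-1)^2\le2\sigma^2e^{-\gamma^2/64\sigma^2}.$$

*Proof.* The process $X=\langle z,\phi_i\rangle$ is a martingale. By (2), its final value satisfies $\mathbb Ee^{\lambda X}\le e^{\lambda^2\sigma^2/2}$ and $\mathbb EX^4\le3\sigma^4$. Doob's inequality bounds the probability of exposure by $e^{-\gamma^2/32\sigma^2}$.

The final value of $N_i-1$ is the increment of $X$ after exposure. By orthogonality of increments, $\mathbb E(N_i-1)^2\le\mathbb E[X^2\mathbf 1_{\rm exposed}]$. Now apply Cauchy–Schwarz. ∎

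**Theorem 3.5.** *For every fully interactive protocol, there are a distribution $\mathbf P$ and an oblivious attacker such that the attacked execution on $\mathbf P$ is indistinguishable from the honest execution on $\mathbf U$, and*
$$\|\mathbf P-\mathbf U\|_1\gtrsim\min\Big\{1,\ c_\varepsilon\Big(\sqrt{D/n}+\tfrac mn\sqrt{1+D/L_1}\Big)\Big\}.$$

*Proof.* Draw $z$ uniformly from $\{\pm1\}^k$. We have $\mathbb E_{\mathbf Q}N_i=1$, and $N-1-\ln N\le(N-1)^2/N$ for all $N>0$. With trivial covers $N_i\ge1/2$, so
$$\mathbb E_z\,\mathrm{KL}(\mathbf Q\|\mathbf Q_z)=\sum_i\mathbb E[N_i-1-\ln N_i]\le4n\sigma^2e^{-\gamma^2/64\sigma^2}.$$
By Lemma 3.1 with $b=1$, this is at most $1/100$ when $\alpha$ is at most a small constant times $c_\varepsilon\big(\sqrt{D/n}+\frac mn\sqrt{D/L_1}\big)$. The divergence is zero when $\alpha\le c_\varepsilon\gamma/5$.

Take the larger of these two values of $\alpha$, capped at $1/4$. Fix a $z$ that is no worse than average, and apply Pinsker's inequality and Lemma 3.3. ∎

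### 3.5 Application to Estimation

For estimation we want $L_d$ in place of $L_1$, so we must let $\Theta(d)$ bits leak. Let the prior $\rho_0$ of $z$ be the standard Gaussian conditioned on $[-1,1]^k$.

**Lemma 3.6.** *Suppose that $I(z;\mathrm{transcript})\le k$ when $z\sim\rho_0$ and the transcript is drawn from $\mathbf Q_z$. Then the protocol has error $\Omega(\alpha)$ against oblivious attackers.*

*Proof.* From $\hat{\mathbf P}$, form $\hat z_j=\frac d{2\alpha}(\hat{\mathbf P}(2j-1)-\hat{\mathbf P}(2j))$. Then $\|\hat z-z\|_1\le\frac d{2\alpha}\|\hat{\mathbf P}-\mathbf P_z\|_1$.

The density of $\rho_0$ is at most $1$. So an $\ell_1$ ball of radius $\delta k$ has mass at most $(2e\delta)^k$, which is $e^{-4k}$ for $\delta=e^{-5}/2$. Fano's inequality gives
$$\Pr[\|\hat z-z\|_1\le\delta k]\le\frac{k+\ln2}{4k}<0.43.$$
Now fix a suitable $z$ and apply Lemma 3.3. ∎

**Hints.** Fix $r\ge1$. Let $\Lambda=e^{C_0r^2}$ for a large absolute constant $C_0$, and let $\xi>0$ be sufficiently small in terms of $r$ and $k$.

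A *hint* is the answer to a question "is $z\in A$?", where $A$ is a halfspace. The *history* consists of the node and all hints so far. Let $\nu$ be the posterior of $z$ given the history. Let $\rho$ be $\rho_0$ conditioned only on the halfspace constraints that the hints state.

Before every step, as long as some halfspace $A$ satisfies
$$\mathrm{kl}\big(\nu(A),\rho(A)\big)>h(\nu(A))/\Lambda+\xi,\tag{4}$$
append the hint for one such $A$, chosen as a function of the history. The attacker knows $z$, so it computes the hints itself. They are never sent.

**Covers.** Let $\mu(\theta)$ be the mean of $\rho_\theta$, and put $\lambda=r/\sigma$ and $B=384$. User $i$ is *active* until $G_i$ first leaves $(1/2,2)$, after which $G_i$ stays fixed. At an active step, $G_i$ changes by
$$y\langle w,u\rangle,\qquad\text{where } w=\mu(\lambda\phi_i)-2B\lambda\phi_i .$$
Since $|w|\le\sqrt k+2Br$, this is a cover once $\eta$ is small enough. Hints and covers are defined together, by recursion on the history. Note that $G_i$ is a function of the history alone.

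Let $I_i$ be the expected sum, over the steps of user $i$, of the information $I(z;y)$ conditioned on the current history. Appendix A proves the next two lemmas.

**Lemma 3.7.** *Almost surely there are finitely many hints, and*
$$I(z;\text{final history})\le(1+\Lambda)\sum_iI_i.$$
*Moreover, at every step, for all $|\theta|\le r$ and all unit vectors $a$,*
$$\mathbb E_{\nu_\theta}\cosh\langle z-\mu(\theta),a\rangle\le5\qquad\text{and}\qquad|\mu(\theta)-\mu(0)|\le r.\tag{5}$$

**Lemma 3.8.** *If $\eta$ is small enough, then $I_i\lesssim r^2\sigma^2\exp(Br^2/2-r\gamma/8\sigma)$.*

**Theorem 3.9.** *Against oblivious attackers, every fully interactive estimator has error*
$$\Omega\Big(\min\Big\{1,\ c_\varepsilon\Big(\sqrt{dD/n}+\tfrac mn\sqrt{1+D/L_d}\Big)\Big\}\Big).$$

*Proof.* By the two lemmas, there is an absolute constant $C_1$ such that
$$I(z;\mathrm{transcript})\le n\sigma^2\exp(C_1r^2-r\gamma/8\sigma).$$
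Choose $r=\max\{1,\gamma/(16C_1\sigma)\}$. The bound becomes $O(n\sigma^2e^{-c_0\gamma^2/\sigma^2})$ with $c_0=1/(256C_1)$.

By Lemma 3.1 with $b=d$, this is at most $k$ when $\alpha$ is at most a small constant times $c_\varepsilon\big(\sqrt{dD/n}+\frac mn\sqrt{D/L_d}\big)$. When $\alpha\le c_\varepsilon\gamma/5$, the trivial covers leak nothing. Apply Lemma 3.6 with the larger value of $\alpha$, capped at $1/4$. ∎

### 3.6 Intercepting Attackers

**Theorem 3.10.** *For an intercepting attacker, Theorem 3.5 holds with $\|\mathbf P-\mathbf U\|_1\gtrsim\min\{1,c_\varepsilon\sqrt D\,m/n\}$.*

*Proof.* Work in the original tree. Let $\bar H_i\ge1$ be the running maximum of $H_i$, and use a superscript $y$ for values after message $y$.

When an uncorrupted user $i$ intends to send $y$, let the message pass with probability $\bar H_i/\bar H_i^y$. Otherwise, corrupt the user. A corrupted user, new or old, sends $y$ with probability proportional to $\mathbf Q(y\mid v)(1-H_i^y/\bar H_i^y)$.

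By induction, the probability of reaching $v$ with exactly the set $C$ corrupted is
$$\mathbf Q(v)\prod_{i\notin C}\frac{H_i}{\bar H_i}\prod_{i\in C}\Big(1-\frac{H_i}{\bar H_i}\Big).$$
So the transcript has law $\mathbf Q$. For uniform $z\in\{\pm1\}^k$, Doob's $L^2$ inequality gives
$$\mathbb E|C|\le\sum_i\mathbb E[\bar H_i-H_i]=\sum_i\mathbb E[\bar H_i-1]\le2n\sigma.$$
Take $\sigma\le\gamma/2$ and fix a $z$ no worse than average. Then the budget $m$ is exceeded with probability at most $1/100$. ∎

## 4 Attacks Against Non-Interactive Protocols

The attack of Section 3.5 reads the honest messages, which the non-interactive game forbids. In that game, the trivial covers suffice.

**Theorem 4.1.** *Theorem 3.9 holds for non-interactive protocols, with corrupted messages that depend only on $S$.*

*Proof.* Use the trivial covers and $z\sim\rho_0$. Given $S$ and $z$, the users are independent under both $\mathbf Q$ and $\mathbf Q_z$. Hence
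$$I(z;\mathrm{transcript})\le\mathbb E_z\mathrm{KL}(\mathbf Q_z\|\mathbf Q)=\sum_i\mathbb E_z\mathbb E_{\mathbf Q}[N_i\ln N_i]\le\sum_i\mathbb E_z\mathbb E_{\mathbf Q}(N_i-1)^2 .$$
Apply Lemmas 3.4, 3.1 and 3.6 as before. ∎

A second attack manipulates both executions.

**Theorem 4.2.** *For every non-interactive protocol, some attacked execution on $\mathbf U$ is indistinguishable from an attacked execution on some $\mathbf P$, where*

1. *$\|\mathbf P-\mathbf U\|_1\gtrsim\min\{1,c_\varepsilon\frac mn\sqrt D\}$ for public-string-adaptive attackers;*
2. *$\|\mathbf P-\mathbf U\|_1\gtrsim\min\{1,c_\varepsilon\frac mn\sqrt{d/(e^\varepsilon+L_1)}\}$ for oblivious attackers.*

*Proof.* Fix $S$ and draw $z$ uniformly from $\{\pm1\}^k$. Let $X_i=\langle z,\phi_i\rangle$, viewed as a function of user $i$'s message. Relative to its law under $\mathbf Q$, that message has density $H=1$ on $\mathbf U$ and $H=1+X_i$ on $\mathbf P_z$.

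Put $T_i=\frac12\mathbb E_{\mathbf Q}|X_i|\le1/8$, so that $\mathbb E_zT_i\le\sigma/2$. The function $N=1+\max\{X_i,0\}-T_i$ is a density. For both choices of $H$, it satisfies $N\ge H-T_i\ge(1-2T_i)H$.

Suppose user $i$ is corrupted with probability $\gamma_i\ge2T_i$ and then samples from the density $(N-(1-\gamma_i)H)/\gamma_i$. Its message has density $N$ in both executions.

*Part 1.* Use $\gamma_i=2T_i$, independently for each user, and take $\sigma\le\gamma$. The two executions have the same law. Averaged over $z$ and $S$, we have $\mathbb E|C|\le n\sigma\le m/100$. For a suitable $z$, enforcing the budget changes each execution by at most $1/100$.

*Part 2.* Use $\gamma_i=\gamma$, and let the users with $2T_i>\gamma$ behave honestly. Take $\alpha\le c\,c_\varepsilon\gamma\sqrt{d/(e^\varepsilon+L_1)}$ for a small constant $c$. Then $\sigma\le2c\gamma\le\gamma/2$.

By (1), flipping one $z_j$ changes $T_i$ by at most $2\alpha/(c_\varepsilon d)$. McDiarmid's inequality gives
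$$\Pr_z[2T_i>\gamma]\le\exp\big(-\gamma^2c_\varepsilon^2d/16\alpha^2\big)\le e^{-L_1/16c^2}.$$
Bound relative entropy by $\chi^2$, and use Cauchy–Schwarz with $\mathbb EX_i^4\le3\sigma^4$. The average divergence between the executions is at most
$$\sum_i\mathbb E\big[X_i^2\mathbf 1_{2T_i>\gamma}\big]\le\sqrt3\,n\sigma^2e^{-L_1/32c^2}\lesssim c^2.$$
Fix a suitable $z$, apply Pinsker's inequality, and enforce the budget as in Lemma 3.3. ∎

Theorems 3.5, 3.9, 3.10, 4.1 and 4.2 together give all the lower bounds in Theorems 1.1 and 1.2.

## 5 Protocols with Optimal Robustness to Manipulation

We may assume $m\le n/8$, and for estimation also $n\ge dD$, since otherwise the claimed bounds are $\Omega(1)$. Let $n'=\lfloor n/2\rfloor$.

For $f\in\{\pm1\}^d$, a user *answers* $f$ by applying randomized response to $f(x_i)$ and scaling by $c_\varepsilon$. The answer lies in $\{\pm c_\varepsilon\}$ and has mean $\langle f,\mathbf P\rangle$.

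### 5.1 Warmup: Queries and Uniformity Testing

**Lemma 5.1.** *Let $G\lesssim1+m/\sqrt n$. With probability $0.99$, a set of $n'$ users can estimate $G$ given values $\langle f_g,\mathbf P\rangle$ to within $O(c_\varepsilon(m/n+1/\sqrt n))$ against oblivious attackers. If $G=O(1)$, this holds against all our attackers.*

*Proof.* Assign each user a public uniform index $g$ and have them answer $f_g$. Output $G/n'$ times the sum of the answers in each group.

In an honest run, each estimate is unbiased and has variance at most $Gc_\varepsilon^2/n'$. By Chebyshev's inequality and a union bound, all the errors are $O(c_\varepsilon G/\sqrt n)$.

In the same way, every group contains at most $m/G+O(\sqrt m)$ corrupted users. If $G=O(1)$, use the trivial bound $m$ instead. Each corrupted user moves an estimate by at most $2c_\varepsilon G/n'$. The total error is $O(c_\varepsilon(m/n+G/\sqrt n))$. ∎

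The next lemma is a form of the lower tail bound of Montgomery-Smith [MS90].

**Lemma 5.2.** *For $v\in\mathbb R^d$, an integer $1\le\ell\le d$, and uniform $f\in\{\pm1\}^d$,*
$$\Pr\big[\langle f,v\rangle\ge\|v\|_1\sqrt{\ell/8d}\big]\ge11^{-\ell}.$$

*Proof.* Split $[d]$ into $\ell$ blocks of size at most $2d/\ell$. By Paley–Zygmund and symmetry, a block $A$ contributes at least $|v_A|/2\ge\|v_A\|_1\sqrt{\ell/8d}$ with probability at least $3/32$. The blocks are independent. ∎

**Theorem 5.3.** *The bound of Theorem 1.2 is attained non-interactively when $\varepsilon\le1$.*

*Proof.* We run the tester of [ACFT19] with more groups. Let
$$\ell=\min\{d,\ 1+\lfloor\log_{11}(1+m/\sqrt n)\rfloor\}\asymp\min\{d,L_1\}.$$
Apply Lemma 5.1 to $G=5\cdot11^\ell$ public uniform queries, and let $\beta$ be its error bound. Reject if some estimate is more than $\beta$ away from $\langle f_g,\mathbf U\rangle$.

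By Lemma 5.2, with probability $0.99$ some query has $\langle f_g,\mathbf P-\mathbf U\rangle\ge\|\mathbf P-\mathbf U\|_1\sqrt{\ell/8d}$. So the separation is $O(\beta\sqrt{d/\ell})$, which gives rows (a) and (b). For rows (c) and (d), take $\ell=1$. ∎

### 5.2 A Short List of Candidates

Let $s=1/(e^\varepsilon+1)$. Each of the first $n'$ users sends a vector $b\in\{0,1\}^d$ with independent coordinates. Coordinate $x_i$ is $\mathrm{Ber}(1/2)$ and the others are $\mathrm{Ber}(s)$. This is optimized unary encoding [WBLJ17], and it is $\varepsilon$-locally private.

On data from $\mathbf P$, the message law $R_{\mathbf P}$ has the following density relative to $\mathrm{Ber}(s)^d$:
$$1+\frac{\langle\mathbf P,b-s\mathbf 1\rangle}{2c_\varepsilon s(1-s)}.\tag{6}$$

Appendix B proves the following one-sided Sudakov inequality.

**Lemma 5.4.** *Let $J\ge2$, and let $\mathbf P_1,\dots,\mathbf P_J$ be distributions at pairwise $\ell_1$ distance at least $\delta$. Put $W=\mathbb E\max_j\langle\mathbf P_j,b-s\mathbf 1\rangle$ with $b\sim\mathrm{Ber}(s)^d$. Then*
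$$\delta\lesssim\frac Ws\sqrt{1+\frac{sd}{\ln J}}\qquad\text{and}\qquad|\mathbf P_1-\mathbf P_2|\le\frac{8W}s .$$

Write $\tau=c_\varepsilon(m/n+\sqrt{d/n})$ and $J_*=\max\{2,\lfloor(m^2/nd)^{1/4}\rfloor\}$. Then $\ln J_*\asymp L_d$.

**Lemma 5.5.** *Let $J=J_*$ with an oblivious attacker, or $J=2$ with any of our attackers. The aggregator can compute a list of fewer than $J$ distributions such that, with probability $0.99$:*

1. *some member is within $O\big(\tau\sqrt{1+D/\ln J}\big)$ of $\mathbf P$ in $\ell_1$;*
2. *every member is within $O(\tau)$ of $\mathbf P$ in $\ell_2$.*

*Proof.* Let $\mathcal A$ be the class of intersections of at most $J$ halfspaces in $\mathbb R^d$. Its VC dimension is $O(dJ\log J)$ [BEHW89]. So, with probability $0.99$, the empirical measure of $\Omega(n)$ independent samples is accurate on all of $\mathcal A$ to within some $\zeta=O(J\sqrt{d/n})$ [DL01]. If $J=2$, increase $\zeta$ by $m/n'$.

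Let $\hat R$ be the empirical measure of the received messages. Call a distribution $\mathbf P'$ *plausible* if
$$\hat R(A)\ge(1-m/n')R_{\mathbf P'}(A)-\zeta\qquad\text{for all }A\in\mathcal A .$$
The true $\mathbf P$ is plausible with probability $0.99$. For an oblivious attacker, apply the VC bound to $n'-m$ honest users. For $J=2$, apply it to the honest run, from which at most $m$ messages differ.

Suppose that $\mathbf P_1,\dots,\mathbf P_J$ are plausible. Let $A_j\in\mathcal A$ be the set of $b$ for which $j$ is the first maximizer of $\langle\mathbf P_j,b\rangle$. These sets partition $\{0,1\}^d$. Summing the plausibility conditions and using (6) gives
$$1\ge\Big(1-\frac m{n'}\Big)\Big(1+\frac W{2c_\varepsilon s(1-s)}\Big)-J\zeta .$$
Hence $W/s\lesssim c_\varepsilon(m/n+J\zeta)\lesssim\tau$.

By Lemma 5.4 and $sd\le D$, there is $\delta=O(\tau\sqrt{1+D/\ln J})$ such that no $J$ plausible distributions are $\delta$-separated in $\ell_1$. Also, any two plausible distributions are within $O(\tau)$ in $\ell_2$. Output a maximal $\delta$-separated set of plausible distributions. ∎

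With $J=2$, the list has one member, and its error is $O(\tau\sqrt D)$. **This proves the upper bounds in rows (c) and (d) of Theorem 1.1.**

### 5.3 Selecting a Candidate

Now take $J=J_*$. Some member $\mathbf P^*$ of the list is within $\delta=O(\tau\sqrt{1+D/L_d})$ of $\mathbf P$.

Let $\mathcal F\subseteq\{\pm1\}^d$ consist of the sign vectors of differences of list members, with $\mathrm{sign}(0)=1$. Suppose we have estimates $\hat\mu_a$ within $\beta$ of $\langle a,\mathbf P\rangle$ for all $a\in\mathcal F$. Output the member $\hat{\mathbf P}$ that minimizes $\max_{a\in\mathcal F}|\hat\mu_a-\langle a,\hat{\mathbf P}\rangle|$.

The minimum is at most $\delta+\beta$, so $\|\hat{\mathbf P}-\mathbf P^*\|_1\le2(\delta+\beta)$. The error is therefore at most $3\delta+2\beta$.

**Two rounds.** We have $|\mathcal F|\le J_*^2\le4+m/\sqrt n$. Apply Lemma 5.1 to $n'$ new users in a second round. This gives $\beta=O(\tau)$ and **proves the upper bound in row (a).**

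**One round.** If $m^2<nd$ or $e^\varepsilon>L_1$, then the error $O(\tau\sqrt D)$ from Section 5.2 already matches row (b). For the remaining case, Appendix B proves the following.

**Lemma 5.6.** *Suppose $m^2\ge nd$ and $e^\varepsilon\le L_1$. Let each of $n'$ new users answer an independent public uniform $f_i\in\{\pm1\}^d$. Against oblivious attackers, with probability $0.95$, their answers yield estimates with*
$$\beta\lesssim c_\varepsilon\frac mn\sqrt{1+d/L_1}.$$

These queries do not depend on the list, and in this case $L_1\asymp e^\varepsilon+L_1$. **This proves the upper bound in row (b)** and completes the proof of Theorem 1.1.

## A Proofs for Section 3

### A.1 Proof of Lemma 3.7

**The cost of the hints.** Let $\Phi=\mathrm{KL}(\nu\|\rho)$. It starts at $0$ and is nonnegative. It is also bounded, because $d\nu/d\rho$ is proportional to $\prod_iN_i$. By the chain rule:

- a public coin leaves $\Phi$ unchanged;
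- a step raises $\Phi$, in expectation, by its conditional information about $z$;
- a hint lowers $\Phi$, in expectation, by $\mathrm{kl}(\nu(A),\rho(A))$.

Apply this to the first $T$ events and let $T\to\infty$. Together with (4), it gives
$$\mathbb E\sum_{\rm hints}\big(h(\nu(A))/\Lambda+\xi\big)\le\sum_iI_i .$$
The right side is finite, since the expected number of steps is finite. So there are finitely many hints almost surely. Each hint carries information $h(\nu(A))$, which proves the information bound.

**The effect of the hints.** Each $\rho_\theta$ is a Gaussian with identity covariance, conditioned on a convex set. By the Brascamp–Lieb inequality [BL76], its covariance is at most the identity. Hence $\mu$ is $1$-Lipschitz, and for all $\theta$ and $a$,
$$\mathbb E_{\rho_\theta}e^{\langle z-\mu(\theta),a\rangle}\le e^{|a|^2/2}.\tag{7}$$

When a step is taken, (4) fails for every halfspace $A$. Write $p=\nu(A)$ and $q=\rho(A)$, and assume $\xi\le1/\Lambda$. Pinsker's inequality gives $|p-q|\le\Lambda^{-1/2}$.

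We also have $\mathrm{kl}(p,q)\ge p\ln(p/q)-p$ and $h(p)\le p\ln(e/p)$. So either $p\le\xi$ or $p^2\le e^3q$. In both cases $|p-q|\le5\sqrt q+\xi$. Taking a geometric mean of the two bounds,
$$|p-q|\le3\Lambda^{-1/4}q^{1/4}+\xi .$$

Let $|\theta|\le R:=r+1$ and $Y=\langle\theta,z-\mu(0)\rangle$. Then $|Y|\le2R\sqrt k$. By (7), $\rho(Y>t)\le e^{-t^2/2R^2}$ for $t\ge0$. Using $\mathbb Ee^Y=\int e^t\Pr[Y>t]\,dt$, we get
$$|\mathbb E_\nu e^Y-\mathbb E_\rho e^Y|\le3\Lambda^{-1/4}\big(1+\sqrt{8\pi}\,Re^{2R^2}\big)+\xi e^{2R\sqrt k}\le\tfrac12$$
for $C_0$ large and $\xi$ small. Jensen's inequality gives $\mathbb E_\rho e^Y\ge1$. Therefore
$$\mathbb E_\nu e^{\langle\theta,z\rangle}\big/\mathbb E_\rho e^{\langle\theta,z\rangle}\in[1/2,3/2]\qquad\text{for all }|\theta|\le r+1.$$
Apply this at $\theta$ and at $\theta\pm a$, and use (7). For $|\theta|\le r$ and unit $a$, we obtain $\mathbb E_{\nu_\theta}e^{\pm\langle z-\mu(\theta),a\rangle}\le3\sqrt e<5$. ∎

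### A.2 Proof of Lemma 3.8

We drop the index $i$. Sums run over this user's steps, and expectations are over $z\sim\rho_0$ and $\mathbf Q_z$. At the moment of exposure, $G=N\in[0.7,1.25]$, so the user is still active then.

**Step 1: exposure is rare.** Let
$$F=\exp\big(\lambda(H-G)-B\lambda^2|\phi|^2\big),$$
frozen once the user becomes inactive. At an active step, put $x=\lambda\langle z-\mu(\lambda\phi),u\rangle$. The choice of $w$ gives $F^\pm=Fe^{\pm x-B\lambda^2|u|^2}$.

For small $\eta$, both $|x|$ and $B\lambda^2|u|^2$ are at most $1$. Then $\frac12(F^++F^-)\le F(1+x^2-B\lambda^2|u|^2/2)$. By (3) and $N\in[1/4,3]$, the drift of $F/N$ is at most
$$4Fx^2-64F\lambda^2|u|^2 .\tag{8}$$

Given the history, $F$ is proportional to $e^{\langle\lambda\phi,z\rangle}$ as a function of $z$, and $|\lambda\phi|\le r$. So (5) gives
$$\mathbb E[Fx^2\mid\text{history}]\le8\lambda^2|u|^2\,\mathbb E[F\mid\text{history}].$$
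Let $V=\mathbb E\sum_{\rm active}F\lambda^2|u|^2$. The process $F/N$ starts at $1$ and stays nonnegative. Summing (8) gives $0\le1+32V-64V$, so $32V\le1$.

Now stop at exposure, or at the end if there is none, and keep only the first term of (8). The stopped value of $F/N$ has mean at most $1+32V\le2$. At exposure it is at least $\frac13e^{\lambda\gamma/4-Br^2}$. Hence
$$p:=\Pr[\text{exposed}]\le6\exp(Br^2-r\gamma/4\sigma).$$

**Step 2: the steps are short in total.** Apply (3) to $\sigma^2-|\phi|^2\in[0,\sigma^2]$. The drift is $-|u|^2/N$. Optional stopping from the start, and from the time of exposure, gives
$$\mathbb E\sum|u|^2\le3\sigma^2,\qquad\mathbb E\sum_{\text{after exposure}}|u|^2\le12\sigma^2p .\tag{9}$$

**Step 3: the leak.** The numbers $G^y/2G$ form a distribution for $y$ that depends only on the history. So the information in a step is at most the conditional expectation of $\ln\frac{N^y/N}{G^y/G}$. These terms telescope, and $I_i\le\mathbb E\ln(N/G)$ in terms of final values.

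By (3), $\mathbb E[G/N]=1$. Therefore
$$I_i\le\mathbb E\Big[\frac GN-1-\ln\frac GN\Big]\le\mathbb E\frac{(N-G)^2}{NG}\le4\,\mathbb E\frac{(N-G)^2}N .$$

Let $Z$ be the process $N-G$, frozen once the user becomes inactive. The final values of $Z$ and $N-G$ can differ only if the user was exposed and later became inactive. At that moment $N\in[0.7,1.25]$ and $G\notin(1/2,2)$, so $|Z|\ge1/5$. Since $|N-G|\le3$, the final values always satisfy $|N-G|\le15|Z|$.

The process $Z$ starts at $0$. It moves only at active steps after exposure, and then by $y\langle z-w,u\rangle$. Apply (3) to $Z^2$, and then Cauchy–Schwarz, omitting steps with $u=0$:
$$I_i\lesssim\mathbb E\sum_{\substack{\text{active,}\\ \text{after exposure}}}\langle z-w,u\rangle^2\le\Big(\mathbb E\sum_{\text{after exposure}}|u|^2\Big)^{1/2}\Big(\mathbb E\sum_{\rm active}\frac{\langle z-w,u\rangle^4}{|u|^2}\Big)^{1/2}.$$
By (5), $|w-\mu(0)|\le(1+2B)r$. Using (5) again at $\theta=0$ gives $\mathbb E[\langle z-w,u\rangle^4\mid\text{history}]\lesssim r^4|u|^4$. With (9), we conclude that $I_i\lesssim r^2\sigma^2\sqrt p$. ∎

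## B Proofs for Section 5

### B.1 Proof of Lemma 5.4

Let $f$ denote a vector of uniform signs. We use two tools.

**Talagrand's minoration** [LT91, Theorem 4.15]. There is an absolute constant $K$ with the following property. Let $T\subset\mathbb R^N$ and $\omega=\mathbb E\sup_{t\in T}|\langle f,t\rangle|$. For every $a>0$, the set $T$ is covered by at most $\exp(K^2\omega^2/a^2)$ translates of $K\omega B_1+aB_2$, where $B_1,B_2$ are the unit $\ell_1$ and $\ell_2$ balls.

Suppose $T$ has at least two points, at pairwise $\ell_1$ distance at least $\Delta$. Translate it so that $0\in T$, which makes $\omega\le2\mathbb E\max_t\langle f,t\rangle$. With $a=2K\omega/\sqrt{\ln|T|}$, two points of $T$ share a translate. So $\Delta\le2K\omega+2a\sqrt N$, and
$$\mathbb E\max_{t\in T}\langle f,t\rangle\gtrsim\Delta\big/\sqrt{1+N/\ln|T|}.\tag{10}$$

**Monotone contraction.** Let $b'\sim\mathrm{Ber}(q)^d$, and let each $\psi_x$ be nondecreasing and $1$-Lipschitz. Then
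$$\mathbb E\max_j\sum_x(b'_x-q)\,\psi_x(\mathbf P_j(x))\le\mathbb E\max_j\langle\mathbf P_j,b'-q\mathbf 1\rangle .\tag{11}$$
To prove this, remove one $\psi_x$ at a time. Condition on the other coordinates, which contribute some $g_j$, and write $t_j=\mathbf P_j(x)$. The expectation over $b'_x$ equals
$$\max_{j,l}\big[qg_j+(1-q)g_l+q(1-q)(\psi_x(t_j)-\psi_x(t_l))\big].$$
If $t_j\ge t_l$, replacing $\psi_x$ by the identity cannot decrease the bracket. Otherwise the bracket is at most $\max_jg_j$, a value attained with $j=l$. This proves (11).

**The $\ell_1$ bound.** We may assume $\delta\ge80W/s$. Let $b'\sim\mathrm{Ber}(2s)^d$ have support $E$, and set $b_x=b'_x(1+f_x)/2$. Then $b\sim\mathrm{Ber}(s)^d$ and
$$2(b_x-s)=(b'_x-2s)+b'_xf_x .\tag{12}$$
Jensen's inequality gives $\mathbb E\max_j\langle\mathbf P_j,b'-2s\mathbf 1\rangle\le2W$. Call an index $i$ *good* if both of the following hold:

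1. $\sum_{x\in E}|\mathbf P_i(x)-\mathbf P_j(x)|\ge s\delta/2$ for all $j\ne i$;
2. $\langle\mathbf P_i-\mathbf P_1,b'-2s\mathbf 1\rangle\ge-40W$.

For condition 1, apply (11) with $q=2s$ and $\psi_x(t)=\min\{t-\mathbf P_i(x),0\}$. The maximum on the left is nonnegative, because $j=i$ gives zero. Its $j$th term is at least $s\|\mathbf P_i-\mathbf P_j\|_1-\sum_{x\in E}|\mathbf P_i(x)-\mathbf P_j(x)|$. By Markov's inequality, condition 1 fails with probability at most $4W/(s\delta)\le1/20$.

The variable in condition 2 has mean zero, and its positive part has mean at most $2W$. So its negative part also has mean at most $2W$, and condition 2 fails with probability at most $1/20$.

By Markov's inequality again, with probability at least $3/5$, more than $J/2$ indices are good and $|E|\le10sd$. On this event there are at least $\max\{2,\sqrt J\}$ good indices. Apply (10) to their restrictions to $E$.

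The variable $\max_j\langle\mathbf P_j-\mathbf P_1,2(b-s\mathbf 1)\rangle$ is nonnegative and has mean $2W$. So (12) yields, for an absolute constant $c>0$,
$$2W\ge\frac35\Big(\frac{c\,s\delta}{\sqrt{1+sd/\ln J}}-40W\Big).$$
Rearranging proves the bound.

**The $\ell_2$ bound.** Let $v=\mathbf P_1-\mathbf P_2$, and let $\tilde b$ be an independent copy of $b$. We have $\mathbb E|b_x-\tilde b_x|\ge s$. Symmetrization, Jensen's inequality and Khintchine's inequality give
$$W\ge\tfrac12\mathbb E|\langle v,b-s\mathbf 1\rangle|\ge\tfrac14\mathbb E|\langle v,b-\tilde b\rangle|\ge\tfrac s4\mathbb E|\langle v,f\rangle|\ge\tfrac s8|v| .\qquad∎$$

### B.2 Proof of Lemma 5.6

Here $\tau\asymp c_\varepsilon m/n$. Put
$$R=\min\{(m^2/n)^{1/4},(n/d)^{1/2}\}\ge1,\qquad\ell=\min\{d,\ 1+\lfloor\log_{11}R\rfloor\}.$$
Since $n/d\ge D\ge d/L_1$, we have $(n/d)^2\ge n/L_1\ge n/\ln(2+n)$. It follows that $\ell\asymp\min\{d,L_1\}$.

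For $a\in\{\pm1\}^d$, let $\omega_a(f)$ be the indicator that $\langle f,a\rangle\ge\sqrt{\ell d/8}$. By Lemma 5.2, $p:=\mathbb E\,\omega_a(f)\ge1/(11R)$. By symmetry, $\mathbb E[\omega_a(f)f]=p\kappa a$ for some $\kappa\ge\sqrt{\ell/8d}$. Neither $p$ nor $\kappa$ depends on $a$.

Let $\mathbf P_1$ be the first member of the list, and let $y_i$ be the received answers. Define
$$\hat\mu_a=\langle a,\mathbf P_1\rangle+\frac1{p\kappa n'}\sum_i\omega_a(f_i)\big(y_i-\langle f_i,\mathbf P_1\rangle\big).$$
Let $\bar y_i$ be the answers in an honest run. Then $p\kappa(\hat\mu_a-\langle a,\mathbf P\rangle)$ is the sum of three terms. Each bound below holds with probability $0.99$.

*Manipulation.* The first term is $\frac1{n'}\sum_{i\in C}\omega_a(f_i)(y_i-\bar y_i)$. The set $C$ is independent of the $f_i$. A Chernoff bound and a union bound give $\sum_{i\in C}\omega_a(f_i)\le2mp+d+5$ for all $2^d$ vectors $a$. So this term is $O(c_\varepsilon(mp+d)/n)$.

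*Honest noise.* The second term is $\frac1{n'}\sum_i\omega_a(f_i)(\bar y_i-\langle f_i,\mathbf P\rangle)$. Given the $f_i$ and the list, it has mean zero and variance at most $c_\varepsilon^2/n'$. By Chebyshev's inequality, it is $O(c_\varepsilon J_*/\sqrt n)$ for all $a\in\mathcal F$ at once.

*Public randomness.* The third term is
$$\Big\langle\frac1{n'}\sum_i\omega_a(f_i)f_i-p\kappa a,\ \mathbf P-\mathbf P_1\Big\rangle.$$
For every unit vector $v$, the variable $\omega_a(f)\langle f,v\rangle$ is $O(1)$-subgaussian. Take a union bound over all $a$ and over a $1/2$-net of size $5^d$. The first vector then has norm $O(\sqrt{d/n})$ for all $a$. By part 2 of Lemma 5.5, the term is $O(\tau\sqrt{d/n})$.

Finally, $\sqrt{d/n}\le\min\{1/R,\ m/n\}$ and $J_*R\le2m/\sqrt n$. So each of the three terms is $O(p\tau)$. Dividing by $p\kappa$ gives
$$\beta\lesssim\tau\sqrt{d/\ell}\asymp c_\varepsilon\frac mn\sqrt{1+d/L_1}.\qquad∎$$
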